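\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\Fq}{\mathbb{F}_{\!q}}
\newcommand{\KI}{K_\infty}
\newcommand{\pitilde}{\tilde{\pi}}
\newcommand{\hde}[1]{\partial^{(#1)}}
\newcommand{\hdte}[1]{\partial_t^{(#1)}}
\newcommand{\hdthe}[1]{\partial_{\theta}^{(#1)}}
\newcommand{\Dt}{\mathcal{D}_t}
\newcommand{\Dth}{\mathcal{D}_\theta}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Hypertranscendence of the Carlitz period]{An elementary proof of the hypertranscendence of the Carlitz period}
\author{Claude}
\date{Autonomous unpublished manuscript}

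\begin{abstract}
Maurischat proved that there is no algebraic relation over $\Fq(\theta)$ among the Carlitz period $\pitilde$ and its hyperderivatives. We give a short, self-contained proof of this theorem for every $q$. It uses no $t$-motives and no transcendence criterion from the literature. The passage from functions to their values, for which the earlier proofs invoke a theorem of Papanikolas, is made by solving one linear system over $\Fq$ and comparing degrees.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

In the arithmetic of the rational function field $K=\Fq(\theta)$ of characteristic $p$, the place of $2\pi i$ is taken by the Carlitz period
\[ \pitilde=\lambda_\theta\,\theta\prod_{j\geq 1}\bigl(1-\theta^{1-q^j}\bigr)^{-1}\in \KI(\lambda_\theta), \]
where $\KI=\Fq\ls{1/\theta}$ and $\lambda_\theta^{q-1}=-\theta$. Unlike $2\pi i$, this period can be differentiated. Indeed, the operators
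\begin{equation}\label{eq:def-hyper}
\hdthe{k}\Bigl(\sum_{i\leq i_0}x_i\theta^i\Bigr)=\sum_{i\leq i_0}\binom{i}{k}x_i\theta^{i-k}\qquad (x_i\in\Fq,\ k\geq 0)
\end{equation}
form a higher derivation on $\KI$, which has exactly one extension to $\KI(\lambda_\theta)$.

The transcendence of $\pitilde$ goes back to Wade \cite{Wad41}. Brownawell and Denis \cite{BD00} obtained the linear independence of its hyperderivatives, and Denis \cite{Den00} the algebraic independence of those of order less than $p$. The complete result is due to Maurischat \cite[Thm.~2.1]{Mau21}, and our aim is to prove it by elementary means.

\begin{thm} (Maurischat; see Theorem~\ref{thm:main})\\
The elements $\pitilde,\hdthe{1}(\pitilde),\hdthe{2}(\pitilde),\ldots$ are algebraically independent over $K$.
\end{thm}

The proof in \cite{Mau21} has two main inputs. The first is the hypertranscendence of the Anderson--Thakur function $\omega(t)$, taken from \cite[Thm.~7.2]{Mau18}. The second is Papanikolas' theorem \cite[Thm.~5.2.2]{Pap08}, which transfers algebraic independence from functions to values, and which rests on the criterion of Anderson, Brownawell and Papanikolas \cite{ABP04}. The generalizations by Namoijam \cite{Nam21} and by Maurischat and Namoijam \cite{MN26} give further proofs, and these also depend on Papanikolas' theorem. Another way to pass from functions to values is Mahler's method, as used by Denis \cite{Den00} and recently by Estienne \cite{Est26} for Carlitz logarithms. There the work is done by an analogue of Nishioka's theorem (see \cite{Fer18}).

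We replace these theorems by the following statement, whose proof takes half a page and involves no functional equation.

\begin{prop} (see Proposition~\ref{prop:specialization})\\
Let $\psi_1,\ldots,\psi_m\in\Fq[t]\ps{z}$ be linearly independent over $\Fq[t,z]$, and assume that for all $i$ their coefficients of $z^i$ have degree at most $i$. Fix an integer $C\geq 1$. Then for all large integers $Q$, the values $\psi_\mu(\theta,\theta^{-Q})$ satisfy no non-trivial linear relation with coefficients in $\Fq[\theta]$ of degree at most $CQ$.
\end{prop}

It is applied to monomials in the hyperderivatives of $g=\prod_{j\geq 0}(1-tz^{q^j})^{-1}$. For every power $Q$ of $q$, the value $g(\theta,\theta^{-Q})$ is a tail of the product defining $\pitilde$, and the omitted factors form a fraction whose numerator and denominator have degree less than $Q$. One relation among the hyperderivatives of $\pitilde$ would therefore produce a forbidden relation for every large power $Q$ of $q$.

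We have not met Proposition~\ref{prop:specialization} in the literature, but its ingredients are classical: Kronecker's substitution and Dirichlet's simultaneous approximation. Passing to the tails of the product is the opening step of Mahler's method, whose use for $\pitilde$ is due to Denis. In characteristic zero, Corvaja and Zannier \cite{CZ02} likewise combined this step with a statement on arbitrary power series, which they derived from the subspace theorem.

The first input of \cite{Mau21} is proved here as well, and we claim no new idea for this part. We combine the classical Galois action on Carlitz torsion (see \cite{Hay74}) with a version of Maurischat's density argument in \cite[\S 6]{Mau19}. Galois representations serve the same purpose in \cite{Nam21} and \cite{MN26}. None of the papers mentioned is needed for reading the proof, which assumes only linear algebra and basic facts on field extensions and valuations.

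\medskip

Section~\ref{sec:basics} fixes the notation and records the rules for hyperderivatives that we need. The specialization result is shown in Section~\ref{sec:specialization}, and the theorem in Section~\ref{sec:main}.

\section{Notation and basic rules}\label{sec:basics}

\subsection{Rings and evaluation maps}

For $x\in\KI$, let $\deg x$ be the largest exponent of $\theta$ occurring in $x$, with $\deg 0=-\infty$. Let $t$ and $z$ be indeterminates, and consider the ring
\[ R=\Bigl\{\,\sum_{i\geq 0}f_i(t)z^i \;\Big|\; f_i\in\Fq[t],\ \deg f_i\leq i\Bigr\}\subseteq \Fq\ps{t,z}. \]
For each integer $Q\geq 2$, we have the ring homomorphism
\[ \ev_Q:R\to\KI,\qquad f\mapsto f(\theta,\theta^{-Q})=\sum_{i\geq 0}f_i(\theta)\theta^{-iQ}. \]
The $i$-th term has degree at most $-i(Q-1)$. So the sum converges, and $\ev_Q$ is continuous for the $z$-adic topology.

\subsection{Hyperderivatives}

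The operators \eqref{eq:def-hyper} satisfy $\deg\hdthe{k}(x)\leq\deg x$, and in particular are continuous. They are the coefficients of the ring homomorphism
\[ \Dth:\KI\to\KI\ps{X},\qquad x\mapsto\sum_{k\geq 0}\hdthe{k}(x)X^k, \]
which substitutes $\theta+X$ for $\theta$. Its extension to $\KI(\lambda_\theta)$ is given by
\begin{equation}\label{eq:lambda}
\Dth(\lambda_\theta)=\lambda_\theta\cdot(1+X/\theta)^{1/(q-1)}\in K(\lambda_\theta)\ps{X}.
\end{equation}
Here the root is the one in $1+XK\ps{X}$, which exists and is unique since $p\nmid q-1$. Similarly, on power series in $t$ over any field, the substitution $\Dt:t\mapsto t+X$ defines operators $\hdte{k}$. They act coefficientwise on the expansions in $z$ of elements of $\Fq\ps{t,z}$, and so preserve $R$.

\begin{defn} (cf.~\cite{Mau21})\\
Let $n\geq 0$ be fixed. We attach to an element $f$ the row vector and the upper triangular matrix
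\[ J(f)=\bigl(f,\hde{1}(f),\ldots,\hde{n}(f)\bigr),\qquad \rho(f)=\bigl(\hde{k-i}(f)\bigr)_{0\leq i,k\leq n}, \]
where $\hde{j}=0$ for $j<0$. A subscript $\theta$ or $t$ indicates the variable.
\end{defn}

The diagonal entries of $\rho(f)$ equal $f$, so $\det\rho(f)\neq 0$ for $f\neq 0$. In either variable, the Leibniz rule reads
\begin{equation}\label{eq:leibniz}
J(f_1f_2)=J(f_1)\,\rho(f_2).
\end{equation}

\begin{lem}\label{lem:chain}
Let $Q=q^l$ with $l\geq 1$. For all $f\in R$ and $0\leq k<Q$,
\[ \hdthe{k}\bigl(\ev_Q(f)\bigr)=\ev_Q\bigl(\hdte{k}(f)\bigr). \]
\end{lem}

\begin{proof}
Since $(\theta+X)^Q=\theta^Q+X^Q$, we have
\[ \Dth\bigl(f_i(\theta)\theta^{-iQ}\bigr)\equiv f_i(\theta+X)\,\theta^{-iQ}\pmod{X^Q}. \]
Take the coefficient of $X^k$ and sum over $i$.
\end{proof}

\section{Specialization of linearly independent series}\label{sec:specialization}

\begin{prop}\label{prop:specialization}
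Let $\psi_1,\ldots,\psi_m\in R$ be linearly independent over $\Fq[t,z]$, and let $C\geq 1$ be an integer. There is an integer $Q_0\geq 1$ such that
\[ \sum_{\mu=1}^m a_\mu\ev_Q(\psi_\mu)\neq 0 \]
for all integers $Q>Q_0$ and all $a_1,\ldots,a_m\in\Fq[\theta]$ of degree at most $CQ$ which are not all zero.
\end{prop}

\begin{proof}
The series $z^j\psi_\mu$ with $0\leq j\leq C$ and $1\leq\mu\leq m$ form a basis of a finite-dimensional $\Fq(t)$-subspace $V$ of $\Fq(t)\ps{z}$. Non-zero series with distinct orders in $z$ are linearly independent, so only finitely many orders occur in $V\setminus\{0\}$. Choose an integer $M$ larger than all of them, and put
\[ Q_0=m(C+1)M. \]

Let $Q>Q_0$ and $a_1,\ldots,a_m$ be given. We look for a polynomial $b\in\Fq[\theta]$ of degree at most $Q_0$ such that none of the monomials
\[ \theta^{jQ-s}\qquad(1\leq j\leq C+1,\quad 1\leq s\leq M) \]
occurs in any of the products $ba_\mu$. These are $Q_0$ homogeneous linear conditions on the $Q_0+1$ coefficients of $b$, so there is a solution $b\neq 0$.

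As $\deg(ba_\mu)<(C+1)Q$, we can cut the coefficients of $ba_\mu$ into $C+1$ blocks of length $Q$. By the choice of $b$, the top $M$ entries of each block vanish. Thus
\[ ba_\mu=\sum_{j=0}^{C}A_{\mu j}(\theta)\,\theta^{(C-j)Q}\qquad\text{with } A_{\mu j}\in\Fq[t],\quad \deg A_{\mu j}<Q-M. \]
The $A_{\mu j}$ are not all zero, and hence
\[ \sum_{\mu,j}A_{\mu j}(t)\,z^j\psi_\mu=\sum_{i\geq 0}e_i(t)z^i \]
is a non-zero element of $V$. Its order $h$ satisfies $h<M$, and since $\psi_\mu\in R$, the $e_i$ are polynomials with $\deg e_i<Q-M+i$. Substituting $t=\theta$ and $z=\theta^{-Q}$ gives
\begin{equation}\label{eq:leading}
\theta^{-CQ}\,b\sum_{\mu=1}^m a_\mu\ev_Q(\psi_\mu)=\sum_{i\geq h}e_i(\theta)\theta^{-iQ}.
\end{equation}
On the right, the term with $i=h$ has degree at least $-hQ$. A term with $i\geq h+1$ has degree strictly less than
\[ Q-M-i(Q-1)\;\leq\; Q-M-(h+1)(Q-1)\;=\;-hQ+(h+1-M)\;\leq\;-hQ. \]
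So the first term cannot cancel, and \eqref{eq:leading} is non-zero.
\end{proof}

\begin{rem}
Without the factor $b$, the polynomial $e_{h+1}$ could have degree $Q$ or more, and the first two terms could cancel, as they do for $1-t^Qz$. The gaps created by $b$ prevent this. Neither their number nor their length depends on $Q$, which is why a polynomial $b$ of bounded degree suffices.
\end{rem}

\section{Algebraic independence of the hyperderivatives}\label{sec:main}

\begin{thm}\label{thm:main}
For every $n\geq 0$, the elements $\pitilde,\hdthe{1}(\pitilde),\ldots,\hdthe{n}(\pitilde)$ are algebraically independent over $K$.
\end{thm}

We fix $n$, and first prove the corresponding statement for the series
\[ g(t,z)=\prod_{j\geq 0}\bigl(1-tz^{q^j}\bigr)^{-1}=\sum_{i\geq 0}c_it^i\in R,\qquad c_i\in\Fq\ps{z}. \]
It is related to the Anderson--Thakur function by $\omega(t)=\lambda_\theta\, g(t,1/\theta)$. Since $c_i(z^q)=c_i^q$, the equations $g(0,z)=1$ and $g(t,z^q)=(1-tz)g(t,z)$ amount to
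\begin{equation}\label{eq:recursion}
c_0=1,\qquad c_i^q-c_i+zc_{i-1}=0\quad(i\geq 1).
\end{equation}
In particular, the fields $L_i=\Fq(z,c_0,\ldots,c_i)$ and their union $L$ are algebraic over $L_0=\Fq(z)$.

\begin{lem}\label{lem:conjugates} (cf.~\cite{Hay74} and \cite[\S 6]{Mau19})\\
For every $a\in 1+t\Fq[t]$, there is an $\Fq(z)$-embedding $\sigma:L\to L$ whose coefficientwise extension to $L\ps{t}$ maps $g$ to $ag$.
\end{lem}

\begin{proof}
Extend the valuation $-\deg_z$ of $\Fq(z)$ to a valuation $v:L^\times\to\mathbb{Q}$. If $v(c_{i-1})\leq 0$, then \eqref{eq:recursion} gives $v(c_i^q-c_i)=v(c_{i-1})-1<0$. This forces $v(c_i)<0$ and $q\,v(c_i)=v(c_{i-1})-1$. By induction,
\[ v(c_i)=-\frac{1+q+\cdots+q^{i-1}}{q^i}\qquad(i\geq 1). \]
This fraction is in lowest terms. So the ramification index of $v$ in $L_i/L_0$ is at least $q^i$, and hence $[L_i:L_0]\geq q^i$. As every step of the tower has degree at most $q$, the minimal polynomial of $c_i$ over $L_{i-1}$ must be $Y^q-Y+zc_{i-1}$.

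Now write $ag=\sum_i c_i't^i$ with $c_i'\in L$. The series $ag$ satisfies the same two equations as $g$, so the $c_i'$ also satisfy \eqref{eq:recursion}. Therefore an $\Fq(z)$-embedding $L_{i-1}\to L$ with $c_{i-1}\mapsto c_{i-1}'$ extends to $L_i$ by $c_i\mapsto c_i'$. Starting from the identity on $L_0$, we obtain $\sigma$.
\end{proof}

\begin{prop}\label{prop:functions} (cf.~\cite[Thm.~7.2]{Mau18})\\
The series $g,\hdte{1}(g),\ldots,\hdte{n}(g)$ are algebraically independent over $\Fq(t,z)$.
\end{prop}

\begin{proof}
Let $\mathbf{Y}=(Y_0,\ldots,Y_n)$ be a row of indeterminates, and let $P\in\Fq[t,z][\mathbf{Y}]$ satisfy $P(J_t(g))=0$. The maps $\sigma$ of Lemma~\ref{lem:conjugates} fix $\Fq[t,z]$ and commute with all $\hdte{k}$. Hence
\[ P\bigl(J_t(ag)\bigr)=0\qquad\text{for all }a\in 1+t\Fq[t]. \]
Let $N>n$ be a power of $q$, and let $S=1+t^N\Fq[t^N]$. We take $a=\sum_{i=0}^n s_it^i$ with $s_0,\ldots,s_n\in S$. Since $\Dt(s_i)\equiv s_i \pmod{X^{n+1}}$, we get
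\[ J_t(ag)=J_t(a)\rho_t(g)=(s_0,\ldots,s_n)\,T\rho_t(g), \]
where $T=\bigl(\hdte{k}(t^i)\bigr)_{0\leq i,k\leq n}$ is triangular with ones on the diagonal. So the polynomial $P(\mathbf{Y}\,T\rho_t(g))$ over the field $L\ls{t}$ vanishes on $S^{n+1}$. As $S$ is infinite, it is the zero polynomial. As $T\rho_t(g)$ is invertible, $P=0$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
Put
\[ u=\frac{\pitilde}{\lambda_\theta\theta}=\prod_{j\geq 1}\bigl(1-\theta^{1-q^j}\bigr)^{-1}\in\KI. \]
By \eqref{eq:leibniz} and \eqref{eq:lambda}, we have $J_\theta(\pitilde)=J_\theta(u)\rho_\theta(\lambda_\theta\theta)$ with $\rho_\theta(\lambda_\theta\theta)\in\GL_{n+1}(K(\lambda_\theta))$. Since $K(\lambda_\theta)/K$ is algebraic, it is enough to show that the entries of $J_\theta(u)$ are algebraically independent over $K$.

Assume that $P(J_\theta(u))=0$ for some non-zero $P\in\Fq[\theta][\mathbf{Y}]$. Let $d\geq 1$ be an integer bounding both the total degree of $P$ in $\mathbf{Y}$ and its degree in $\theta$. For any $Q=q^l>n$ with $l\geq 1$, we split the product as
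\[ u=\ev_Q(g)\cdot r,\qquad r=\frac{A}{B},\quad A=\prod_{j=1}^{l-1}\theta^{q^j},\quad B=\prod_{j=1}^{l-1}\bigl(\theta^{q^j}-\theta\bigr). \]
Note that $\deg A=\deg B=q+\cdots+q^{l-1}<Q$. By \eqref{eq:leibniz} and Lemma~\ref{lem:chain},
\[ J_\theta(u)=\ev_Q\bigl(J_t(g)\bigr)\,\rho_\theta(r). \]
Consequently, the polynomial
\[ P_Q(\mathbf{Y})=B^{(n+1)d}\,P\bigl(\mathbf{Y}\rho_\theta(r)\bigr) \]
vanishes at $\ev_Q(J_t(g))$. It has total degree at most $d$ in $\mathbf{Y}$, and it is non-zero because $\rho_\theta(r)$ is invertible.

To bound its coefficients, write $\Dth(B)=B-H$ with $H\in X\Fq[\theta][X]$. Then
\[ \Dth(r)\equiv\Dth(A)\sum_{i=0}^{n}\frac{H^i}{B^{i+1}}\pmod{X^{n+1}}, \]
so $B^{n+1}$ is a common denominator of the entries of $\rho_\theta(r)$. Moreover, these entries have degree at most $\deg r=0$. Hence the coefficients of $P_Q$ lie in $\Fq[\theta]$ and have degree at most
\[ (n+1)d\deg B+d\leq CQ,\qquad\text{where } C=(n+2)d. \]

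Finally, let $\psi_1,\ldots,\psi_m\in R$ be the monomials of total degree at most $d$ in $g,\hdte{1}(g),\ldots,\hdte{n}(g)$. They are linearly independent over $\Fq[t,z]$ by Proposition~\ref{prop:functions}, and neither they nor $C$ depend on $Q$. The vanishing of $P_Q$ at $\ev_Q(J_t(g))$ is a non-trivial linear relation among the $\ev_Q(\psi_\mu)$, with coefficients in $\Fq[\theta]$ of degree at most $CQ$. For large $l$, this contradicts Proposition~\ref{prop:specialization}.
\end{proof}

\end{document}
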